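# Asymptotics of the circuit complexity of Hölder and Sobolev classes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We find the exact asymptotics of the $\varepsilon$-complexity, in the sense of Kolmogorov, of Hölder and Sobolev classes on a cube in terms of their $\varepsilon$-entropy. The lower bound obtained by counting circuits turns out to be attained with constant 1.

Throughout, $\Omega=[0,1)^d$, $\log=\log_2$, and $\|\cdot\|_q$ is the norm of $L_q(\Omega)$, $1\le q\le\infty$.

**Definition 1.** The *$\varepsilon$-entropy* $H_\varepsilon(F)$ of a set $F\subset L_q(\Omega)$ is the logarithm of the least number of closed balls of radius $\varepsilon$ in $L_q(\Omega)$ that cover $F$.

**Definition 2.** Consider a Boolean circuit whose gates are arbitrary functions of two variables, with $dm$ inputs and $2m+1$ outputs $y_{-m},\dots,y_m$. Its inputs are the first $m$ binary digits of the coordinates of $x\in\Omega$, and it *computes* the function
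$$\varphi(x)=-2^my_m+\sum_{j=-m}^{m-1}2^jy_j .$$
Its *size* is the total number of inputs, gates and outputs. Let $K_\varepsilon(f)$ be the least size of a circuit with $\|f-\varphi\|_q\le\varepsilon$. The *$\varepsilon$-complexity* of $F$ is $K_\varepsilon(F)=\sup_{f\in F}K_\varepsilon(f)$.

Shannon [17] introduced the counting method, which shows that most Boolean functions of $n$ variables need about $2^n/n$ gates. Lupanov proved that this bound is asymptotically exact. His principle of local coding [13] gives similar results for many special classes of Boolean functions.

Kolmogorov [8] introduced $\varepsilon$-complexity in 1962 and raised the problem of finding it for the classical function classes. Counting gives
$$K_\varepsilon(F)\ge(1-o(1))\frac{H_\varepsilon(F)}{\log H_\varepsilon(F)}\tag{1}$$
whenever $H_\varepsilon(F)\to\infty$. The first upper bounds are due to Kolmogorov and Ofman [8, 15]. Asarin [1] and Makovoz [14] continued this work, and for functions of finite smoothness in the uniform norm (1) is known to be sharp in order. For related problems see Gashkov [6] and Korneichuk [11].

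These results leave a constant factor between the upper and lower bounds. Circuits attaining (1) must form a net of asymptotically minimal entropy. For finite smoothness such nets are known explicitly only in exceptional cases, such as Lipschitz functions of one variable [9]. The general constructions of Kolmogorov and Tikhomirov [9], Birman and Solomyak [2], and Cohen, Dahmen, Daubechies and DeVore [3] are optimal only in order.

We avoid this difficulty by extracting local codes from an arbitrary minimal net. The proof needs neither a description of this net nor the asymptotics of $H_\varepsilon(F)$. For Sobolev classes with $p<q$ we know of no earlier determination even of the order of $K_\varepsilon(F)$.

The rest of this section states the main results, and §2 collects known facts. In §3 we prove an upper estimate for classes whose functions can exchange their local pieces. In §4 we deduce Theorems 1 and 2 from it.

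Let $s=r+\alpha>0$, where $r\in\mathbb Z_+$ and $0\le\alpha<1$, and let $1\le p\le\infty$. Denote by $\nabla^rf$ the vector of partial derivatives of order $r$. We fix arbitrary norms $|\cdot|$ on such vectors and on $\mathbb R^d$. The seminorm of the space $W^s_p=W^s_p(\Omega)$ is
$$[f]=\|Df\|_{L_p(\Xi)},$$
where $D$ and $\Xi$ are defined as follows.

- If $\alpha=0$, then $Df=\nabla^rf$, and $\Xi=\Omega$ with Lebesgue measure.
- If $\alpha>0$, then $Df(x,y)=|x-y|^{-\alpha}(\nabla^rf(x)-\nabla^rf(y))$, and $\Xi=\Omega^2$ with the measure $|x-y|^{-d}dx\,dy$.

Let $\|f\|_{\rm low}$ be the $l_p$-norm of the collection of $L_p$-norms of all partial derivatives of $f$ of order less than $s$, including $f$ itself. For $p=\infty$ we obtain the Hölder classes, which are Lipschitz classes when $s$ is an integer.

**Theorem 1.** *Let $s>0$, $M>0$, $p=\infty$, $1\le q\le\infty$, and*
$$F=\{f\in W^s_\infty:\ [f]\le1,\ \|f\|_{\rm low}\le M\}.$$
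*Then*
$$K_\varepsilon(F)=(1+o(1))\frac{H_\varepsilon(F)}{\log H_\varepsilon(F)},\qquad\varepsilon\to0.\tag{2}$$

**Theorem 2.** *Let $s>0$, $1\le p,q\le\infty$ and $\frac sd>\frac1p-\frac1q$. Then (2) holds for each of the following classes:*

1. *$F=\{f\in W^s_p:\ [f]\le1,\ \|f\|_q\le M\}$, where $M>0$;*
2. *$F=\{f\in W^s_p:\ [f]^p+\|f\|_{\rm low}^p\le1\}$, where $p,q<\infty$.*

In all these cases $H_\varepsilon(F)\asymp\varepsilon^{-d/s}$. The circuits we construct have only $O(\log(1/\varepsilon))$ inputs and outputs.

## 2. Preliminaries

**Theorem A** (see [17, 20]). *Circuits of size at most $S$ compute at most $(cS)^S$ different functions, where $c$ is an absolute constant.*

Indeed, we may suppose that different gates compute different functions. Then the $L!$ numberings of a circuit with $L$ gates have different descriptions. So for given $L$ and $m$ there are at most $(16S^2)^LS^{2m+1}/L!\le(16eS)^S$ functions.

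Theorem A gives $H_\varepsilon(F)\le K_\varepsilon(F)\log(cK_\varepsilon(F))$, and hence (1).

**Theorem B** (Lupanov [12]). *For any Boolean $a\times b$ matrix $(m_{ij})$ and any $k\in\mathbb N$, the disjunctions $\bigvee_i m_{ij}x_i$, $1\le j\le b$, can be computed with at most $\lceil b/k\rceil(a+k2^k)$ gates.*

**Theorem C** (see [16, 20]). *A computation of a fixed Turing machine that takes at most $t$ steps on inputs of a given length $\le t$ can be performed by a circuit with $t^{O(1)}$ gates.*

We use Theorem C only with $t=(\log(1/\varepsilon))^{O(1)}$. Fixed auxiliary data of this length may be treated as part of the input.

**Theorem D** (see [5, 18]). *Let $\frac sd>\frac1p-\frac1q$, and let $\Pi$ be the $L_2(\Omega)$-orthogonal projection onto the polynomials of degree less than $s$, extended to $L_1(\Omega)$. Then the set $\{f-\Pi f:\ f\in W^s_p,\ [f]\le1\}$ is precompact in each of the norms $\|\cdot\|_q$ and $\|\cdot\|_{\rm low}$.*

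We also need the following properties of the mutual information $I$ of random variables with finitely many values (see [4]).

1. If $\xi_1,\dots,\xi_n$ are independent and $Z$ takes at most $2^H$ values, then $\sum_iI(\xi_i;Z)\le H$. Replacing $Z$ by a function of $Z$ does not increase mutual information.
2. For a fixed law of $\xi$, the quantity $I(\xi;Z)$ is a convex function of the joint law.
3. If $e$ takes at most $L$ values, then $I((\xi,e);Z)\le I(\xi;Z)+\log L$.
4. If $Z$ has law $\mu$ and always belongs to a set $V(\xi)$, then $I(\xi;Z)\ge\mathbb E\log\bigl(1/\mu(V(\xi))\bigr)$.

Property 4 holds because a probability measure supported in $V$ has relative entropy at least $\log(1/\mu(V))$ with respect to $\mu$.

## 3. An upper estimate for classes with exchangeable pieces

We begin with notation. A dyadic cube of rank $j$ is a set $Q=a+\ell\Omega\subset\Omega$ with $\ell=2^{-j}$ and $a\in\ell\mathbb Z^d$. We write $|Q|$ for its volume and put $f_Q(x)=f(a+\ell x)$, $x\in\Omega$.

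Let $X\subset L_q(\Omega)$ be a linear space with a seminorm $[\,\cdot\,]$, and suppose that $f_Q\in X$ for all $f\in X$ and all dyadic $Q$. Let $\mathcal P\subset X$ consist of the polynomials of degree less than a fixed positive number, and suppose that the seminorm vanishes on $\mathcal P$. Denote by $\Pi$ and $\Pi_Q$ the orthogonal projections onto $\mathcal P$ in $L_2(\Omega)$ and $L_2(Q)$, extended to integrable functions.

**Assumption 1.** There are $s>0$, $c_1\ge1$ and a finite $\bar p\in[1,q]$ with
$$\sigma:=\frac sd+\frac1q-\frac1{\bar p}>0$$
such that, for all $f\in X$ and all pairwise disjoint dyadic cubes $Q_i$,
$$\|f-\Pi f\|_q\le c_1[f],\qquad\sum_i[f]_{Q_i}^{\bar p}\le[f]^{\bar p}.\tag{3}$$
Here $[f]_Q=\ell^{d/\bar p-s}[f_Q]$, where $\ell$ is the side of $Q$.

A change of variables gives
$$\|f-\Pi_Qf\|_{L_q(Q)}\le c_1J(Q),\qquad J(Q):=|Q|^\sigma[f]_Q.\tag{4}$$

Fix $c_2\ge c_1$ and a nonempty set
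$$F\subset\mathcal B:=\{f\in X:\ [f]\le1,\ \|f\|_q\le c_2\}.$$
The *detail* of $f$ on a dyadic cube $Q$ of side $\ell$ is the function
$$u_Q=\ell^{-s}(f_Q-\Pi f_Q).$$
For $A\ge1$ and $\theta\in\{\frac14,\frac18,\dots\}$ we put
$$U_A=\{u\in X:\ \Pi u=0,\ [u]\le A\},\qquad\Omega_\theta=[\theta,1-\theta)^d.$$

**Assumption 2.** For any $A$, $\theta$ and $\delta>0$ there are a number $\ell_0>0$ and a partition of $U_A$ into finitely many sets, called *types*, with the following property. Let $f\in F$, let $\ell\le\ell_0$, and let $\mathcal Q$ be the family of dyadic cubes of side $\ell$ with $u_Q\in U_A$. Let $\pi:\mathcal Q\to\mathcal Q$ be any map such that $u_{\pi(Q)}$ and $u_Q$ have the same type for every $Q$. Then there is $f^\pi\in(1+\delta)F$ with
$$(f^\pi)_Q=\Pi f_Q+\ell^su_{\pi(Q)}\quad\text{on }\Omega_\theta,\qquad Q\in\mathcal Q.\tag{5}$$

From now on
$$N=\varepsilon^{-d/s},\qquad\rho=\sigma+\frac1{\bar p}=\frac sd+\frac1q,\qquad\text{so that}\quad N^{-\rho}N^{1/q}=\varepsilon.\tag{6}$$
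Constants in $\lesssim$ depend only on $d,s,\bar p,q,\mathcal P,c_1,c_2$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\varepsilon\to0$ with all auxiliary parameters fixed, and they are uniform in $f$.

**Theorem 3.** *Let Assumptions 1 and 2 hold. Then for every $\delta>0$ and all sufficiently small $\varepsilon$,*
$$K_{(1+\delta)\varepsilon}(F)\le\frac{H_\varepsilon(F)+\delta N}{\log N}.$$

The proof requires several lemmas. The first is a form of the principle of local coding [13].

**Lemma 1.** *Fix $C_0>0$. Suppose that $\Omega$ is covered by at most $C_0N/\log^3N$ distinct, possibly nested, dyadic cubes $R_t$ of rank at most $C_0\log N$. Let each $R_t$ carry a binary word $w_t$ of length at most $\Lambda=\lceil\log^5N\rceil$, and let the total length of the words be $W\le C_0N$.*

*Then there is a circuit with at most $(W+o(N))/\log N$ gates which, given $x$, outputs $\Lambda$ bits beginning with the word of the smallest $R_t$ that contains $x$.*

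**Proof.** The indicator of one cube takes $O(\log N)$ gates. List the cubes in order of increasing volume. With $O(N/\log^2N)$ gates in all, we compute for every $t$ the indicator of the event that $R_t$ is the first cube containing $x$.

Concatenate the words, pad the result with zeros, and cut it into $2a$ rows of length $\Lambda$, where $a=\lceil W/(2\Lambda)\rceil+1$. Each word lies in two consecutive rows, one even and one odd. The signals selecting these two rows are disjunctions of the indicators just computed. So are the binary digits of the position of the word within them. All these take $O(N/\log^2N)$ gates.

Apply Theorem B separately to the even and the odd rows, with $k=\lfloor\log N-7\log\log N\rfloor$. We obtain both selected rows with at most
$$2\lceil\Lambda/k\rceil(a+k2^k)=\frac{W+o(N)}{\log N}$$
gates. Putting them in order and shifting takes $\Lambda^{O(1)}$ gates. ∎

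The next lemma is the counting argument of Birman and Solomyak [2], localized to a set.

**Lemma 2.** *Let $f\in\mathcal B$, $t>0$, and let $E\subset\Omega$ be measurable. The number of dyadic cubes $Q\subset E$ with $J(Q)>t$ is $\lesssim|E|^{\sigma/\rho}t^{-1/\rho}$. Each of them has volume greater than $t^{1/\sigma}$.*

**Proof.** By (3), at most $\min\{|E|/v,\,(v^\sigma/t)^{\bar p}\}$ such cubes have a given volume $v$. Sum over $v=2^{-jd}$. The two geometric progressions meet at the value $|E|^{\sigma/\rho}t^{-1/\rho}$. The second assertion follows from $[f]_Q\le1$. ∎

Partitions of a tree into balanced subtrees, with a polynomial attached to the root of each, are used by Vasil'eva [19, §3] to estimate entropy numbers. We need only the elementary unweighted form.

**Lemma 3.** *Let $L\in\mathbb N$. A rooted tree with $\nu$ vertices, each having at most $b$ children, can be partitioned into at most $\nu/L+1$ subtrees with at most $bL$ vertices each.*

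**Proof.** While at least $L$ vertices remain, take a deepest vertex that has at least $L$ descendants, counting itself. Remove it together with its descendants. The removed subtree has at most $b(L-1)+1$ vertices. ∎

A *dyadic tree* $\mathcal T$ is a finite tree of cubes obtained from $\Omega$ by successively splitting leaves into their $2^d$ dyadic children. Denote by $\Pi_{\mathcal T}f$ the function equal to $\Pi_Qf$ on each leaf $Q$.

**Lemma 4.** *Fix $\delta,\kappa\in(0,1)$. Let $f\in\mathcal B$, and let $\mathcal T$ be a dyadic tree of depth $O(\log N)$ with at most $\kappa N$ vertices. Then, for small $\varepsilon$,*
$$K_{\delta\varepsilon}(\Pi_{\mathcal T}f)\lesssim\kappa\log\frac2{\kappa\delta}\cdot\frac N{\log N}.$$

**Proof.** We code the polynomials by their differences along the tree, as in [2, 3].

Put $\tau=\delta N^{-\rho}$. For $P\in\mathcal P$, the norm $\|P\|_{L_q(Q)}$ is comparable to $|Q|^{1/q}$ times the largest modulus of a coefficient of $P_Q$. Hence there are powers of two $h_Q\asymp\tau|Q|^{-1/q}$, depending only on the rank of $Q$, with the following property. Rounding the coefficients of $\Pi f_Q$ to multiples of $h_Q$ gives a polynomial $P^Q$ on $Q$ with
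$$\|\Pi_Qf-P^Q\|_{L_q(Q)}\le\tau/2.$$
By (6), the function equal to $P^Q$ on each leaf $Q$ is within $\delta\varepsilon/2$ of $\Pi_{\mathcal T}f$. Since $\|f\|_q\le c_2$, each $P^Q$ can be written with $O(\log N)$ bits.

Let $Q'$ be a child of $Q$. By (4),
$$\|\Pi_{Q'}f-\Pi_Qf\|_{L_q(Q')}=\|\Pi_{Q'}(f-\Pi_Qf)\|_{L_q(Q')}\lesssim J(Q).$$
Rewrite $P^Q$ in the local coordinates of $Q'$ and round its coefficients to multiples of $h_{Q'}$. The result differs from the coefficient vector of $P^{Q'}$ by $h_{Q'}m_{Q'}$, where $m_{Q'}$ is an integer vector of length $\lesssim1+J(Q)/\tau$. In a self-delimiting code, $m_{Q'}$ takes $\lesssim\log(2+J(Q)/\tau)$ bits.

By Lemma 2, the $j$-th largest value of $J$ is $\lesssim j^{-\rho}$. So the number of bits in all the vectors $m_{Q'}$ is
$$\lesssim\sum_{j\le\kappa N}\log\bigl(2+\delta^{-1}(N/j)^\rho\bigr)\lesssim\kappa N\log\frac2{\kappa\delta}.\tag{7}$$

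Partition $\mathcal T$ by Lemma 3 with $L=\lceil\log^3N\rceil$. To the root $R$ of each subtree attach a word containing:

- the rank of $R$ and the polynomial $P^R$;
- the shape of the subtree, with $2^d$ bits per vertex;
- the vectors $m_Q$ for the other vertices of the subtree.

Each word has length $O(\log^4N)$. The total length obeys the bound (7), because the roots contribute only $o(N)$ bits.

The smallest root containing $x$ is the root of the subtree that holds the leaf $Q\ni x$ of $\mathcal T$. Lemma 1 supplies its word, from which we recover $Q$ and $P^Q$ by descending from the root. On $Q$, the polynomial $P^Q$ and its gradient are bounded by $N^{O(1)}$. So $O(\log N)$ digits of $x$ suffice to compute $P^Q(x)$ within $\delta\varepsilon/2$. By Theorem C, the decoding takes $(\log N)^{O(1)}$ gates. ∎

**Corollary 1** (cf. [2]). *For small $\varepsilon$ we have $H_\varepsilon(\mathcal B)\lesssim N$.*

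**Proof.** Starting from $\Omega$, split every leaf with $J(Q)>CN^{-\rho}$. If $C$ is a large enough constant, Lemma 2 shows that the resulting tree has at most $N/2$ vertices and depth $O(\log N)$. By (4) and (6), $\|f-\Pi_{\mathcal T}f\|_q\le c_1C\varepsilon$. Apply Lemma 4 and Theorem A, and rescale $\varepsilon$. ∎

**Lemma 5.** *For every $\delta\in(0,1)$ there is $\beta\in(0,1)$ such that the following holds for small $\varepsilon$. Let $f\in\mathcal B$, and let $E$ be a union of dyadic cubes of the same volume $v\ge1/(\beta N)$, with $|E|\le\beta$. Then some circuit of size at most $\delta N/\log N$ computes a function $\varphi$ with $\|f-\varphi\|_{L_q(E)}\le\delta\varepsilon$.*

**Proof.** Start from the tree of all dyadic cubes of volume at least $v$. Keep splitting the leaves $Q\subset E$ with $J(Q)>\delta N^{-\rho}/(2c_1)$. By Lemma 2, the resulting tree $\mathcal T$ has depth $O(\log N)$, and the number of its vertices is
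$$\lesssim(\beta+\beta^{\sigma/\rho}\delta^{-1/\rho})N.$$
Given $\kappa\in(0,1)$, this is at most $\kappa N$ for small $\beta$. Then (4) and (6) give $\|f-\Pi_{\mathcal T}f\|_{L_q(E)}\le\delta\varepsilon/2$. It remains to apply Lemma 4 with $\delta/2$ in place of $\delta$ and with $\kappa$ small enough. ∎

The last lemma turns a covering of a product set into codes for the separate factors. Its proof combines the converse argument of rate–distortion theory [4] with coding by the first match in a random codebook (see, e.g., [10]).

**Lemma 6.** *Let $\mathcal Z$ be a finite subset of a normed space, and let $\mathcal E$ be a finite set of positive numbers. Let a set $\mathcal I$ with at most $n$ elements be divided into classes, and let $v_i\in\mathcal Z$ for $i\in\mathcal I$. Let $\mathcal Y\subset\mathcal Z^{\mathcal I}$ have at most $2^H$ elements.*

*Suppose that for every map $\pi:\mathcal I\to\mathcal I$ sending each class into itself there are $z\in\mathcal Y$ and $e\in\mathcal E^{\mathcal I}$ such that*
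$$\|v_{\pi(i)}-z_i\|\le e_i\quad(i\in\mathcal I),\qquad\|e\|_{l_q}\le bn^{1/q}.\tag{8}$$
*Then one can choose an enumeration of $\mathcal Z$ for each class, and elements $z_i^*\in\mathcal Z$, so that*
$$\sum_i\log k_i\le H+n\log\operatorname{card}\mathcal E+o(n),\qquad\bigl\|(\|v_i-z_i^*\|)_i\bigr\|_{l_q}\le(b+o(1))n^{1/q}.$$
*Here $k_i$ is the number of $z_i^*$ in the enumeration for the class of $i$. The remainders refer to $n\to\infty$ and depend only on $\mathcal Z$, $\mathcal E$ and $q$.*

**Proof.** Choose the values $\pi(i)$ independently, each uniformly in the class of $i$. Let $z=z(\pi)$ and $e=e(\pi)$ satisfy (8). By property 1,
$$\sum_iI(\pi(i);z_i)\le H.\tag{9}$$

Fix a class $\mathcal C$. Choose $\iota$ uniformly in $\mathcal C$, independently of $\pi$, and put $(\xi,Z,\hat e)=(\pi(\iota),z_\iota,e_\iota)$. Then $\xi$ is uniform in $\mathcal C$. Let $\mu$ be the law of $Z$, and put
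$$V(j,t)=\{w\in\mathcal Z:\ \|v_j-w\|\le t\}.$$
Since $Z\in V(\xi,\hat e)$, properties 4, 3 and 2 give
$$\mathbb E\log\frac1{\mu(V(\xi,\hat e))}\le\frac1{\operatorname{card}\mathcal C}\sum_{i\in\mathcal C}I(\pi(i);z_i)+\log\operatorname{card}\mathcal E.\tag{10}$$

Draw an infinite independent sequence from $\mu$. Enumerate $\mathcal Z$ in order of first appearance, putting the elements that never appear at the end. Let $k(j,t)$ be the least number of an element of $V(j,t)$. It does not exceed the time of the first visit of the sequence to $V(j,t)$, so its mean is at most $1/\mu(V(j,t))$. By Jensen's inequality we can fix an enumeration for which $\mathbb E\log k(\xi,\hat e)$ is at most the right-hand side of (10). Do this for every class.

Now choose numbers $t_j$, $j\in\mathcal I$, independently, where $t_j$ has the law of $\hat e$ given $\xi=j$. By (9) and (10),
$$\mathbb E\sum_j\log k(j,t_j)\le H+n\log\operatorname{card}\mathcal E.$$
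If $q<\infty$, then $\mathbb E\sum_jt_j^q=\mathbb E\sum_ie_i^q\le b^qn$. If $q=\infty$, then always $t_j\le b$.

The terms of these sums are independent and bounded in terms of $\mathcal Z$, $\mathcal E$ and $q$. By Chebyshev's inequality, there is a choice of the $t_j$ for which each sum exceeds its mean by at most $O(\sqrt n)$. Take as $z_j^*$ the first element of $V(j,t_j)$. ∎

**Proof of Theorem 3.** Let $0<\delta<1$. It suffices to approximate each $f\in F$ within $(1+10\delta)\varepsilon$ by a circuit of size at most $(H_\varepsilon(F)+C\delta N)/\log N$, where $C$ does not depend on $\delta$.

**Step 1. Choice of the grid.** Take $\beta$ from Lemma 5. Choose $A$ and $\theta$ with $A^{-\bar p}+2d\theta\le\beta$, and take the types from Assumption 2. After this fix a large number $B$, to be specified below. The number of types does not depend on $B$.

Choose a dyadic side $\ell$ such that $n=\ell^{-d}$ satisfies $B\le N/n<2^dB$. Put
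$$\eta=\varepsilon\ell^{-s}=(n/N)^{s/d},\qquad\eta_0=(2^dB)^{-s/d}<\eta.$$
Let $\mathcal Q$ be as in Assumption 2. Let $G$ be the union of the sets $a+\ell\Omega_\theta$ over all $a+\ell\Omega\in\mathcal Q$, and put $E=\Omega\setminus G$.

By (3), the sum of $[u_Q]^{\bar p}$ over all $n$ cubes of side $\ell$ is at most $n$. Hence $|E|\le A^{-\bar p}+2d\theta\le\beta$. The set $E$ is a union of dyadic cubes of volume $\theta^d/n\ge\theta^dB/N$. Also, the tree $\mathcal T_0$ of all dyadic cubes of side at least $\ell$ has at most $2N/B$ vertices.

So for large $B$, Lemmas 5 and 4 give two circuits, each of size at most $\delta N/\log N$, computing functions $\varphi_1$ and $\varphi_2$ with
$$\|f-\varphi_1\|_{L_q(E)}\le\delta\varepsilon,\qquad\|\Pi_{\mathcal T_0}f-\varphi_2\|_q\le\delta\varepsilon.\tag{11}$$

**Step 2. A finite alphabet.** Let $\mathrm{Av}_k$ denote averaging over the dyadic cubes of rank $k$. It is a contraction in $L_q$.

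By (3), (4) and $\bar p\le q$, each $u\in U_A$ is within $c_1A2^{-jd\sigma}$ of a piecewise polynomial function on the grid of rank $j$. For fixed $j$ these functions form a bounded finite-dimensional set, on which $\mathrm{Av}_k$ tends uniformly to the identity. Therefore we can fix $k$ with $2^{-k}\le\theta$ and
$$\|u-\mathrm{Av}_ku\|_q\le\delta\eta_0,\qquad u\in U_A.$$

Let the integer $R$ bound the moduli of all the functions $\mathrm{Av}_ku$, $u\in U_A$, and let $h\le\delta\eta_0$ be a power of two. Let $\mathcal Z$ consist of the functions on $\Omega_\theta$ that are constant on cubes of rank $k$ and take values in $h\mathbb Z\cap[-R,R]$. This finite set does not depend on $\varepsilon$ or $f$.

Write $\|\cdot\|$ for the norm of $L_q(\Omega_\theta)$. Define $S:L_q(\Omega)\to\mathcal Z$ by restricting to $\Omega_\theta$, averaging, truncating at $\pm R$, and rounding to the nearest multiple of $h$. Then
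$$\|Sw-Sw'\|\le\|w-w'\|+\delta\eta_0,\qquad\|Su-u\|\le2\delta\eta_0\quad(u\in U_A).\tag{12}$$
Put $v_Q=Su_Q$ for $Q\in\mathcal Q$. Since $S0=0$, we have $\|v_Q\|\le A_1:=c_1A+1$.

**Step 3. Codes from a minimal net.** Cover $(1+\delta)F$ by $2^{H_\varepsilon(F)}$ balls of radius $(1+\delta)\varepsilon$. To each centre $y$ assign the collection
$$z_Q=S\bigl(\ell^{-s}(y_Q-\Pi f_Q)\bigr),\qquad Q\in\mathcal Q.$$
If $\|z_Q\|>2A_1$, replace $z_Q$ by zero. This does not increase its distance to any $v_{Q'}$, and afterwards all these distances are at most $3A_1$. Let $\mathcal Y$ be the set of resulting collections, and put
$$\mathcal E=\{j\delta\eta_0:\ 1\le j\le\lceil3A_1/(\delta\eta_0)\rceil\}.$$

Let $\pi$ preserve types, and let $y$ be the centre of a ball containing $f^\pi$. By (5),
$$\Bigl\|\bigl(\|u_{\pi(Q)}-\ell^{-s}(y_Q-\Pi f_Q)\|\bigr)_{Q\in\mathcal Q}\Bigr\|_{l_q}\le\ell^{-s-d/q}\|f^\pi-y\|_q\le(1+\delta)\eta n^{1/q}.$$
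Apply (12) and round the distances up to elements of $\mathcal E$. This gives (8) with $b=(1+3\delta)\eta$.

Let $z_Q^*$ and $k_Q$ be given by Lemma 6. Define $\psi$ on $G$ by $\psi_Q=\ell^sz_Q^*$ on $\Omega_\theta$. By Lemma 6 and (12), for small $\varepsilon$,
$$\|f-\Pi_{\mathcal T_0}f-\psi\|_{L_q(G)}=\ell^{s+d/q}\bigl\|(\|u_Q-z_Q^*\|)_Q\bigr\|_{l_q}\le(1+6\delta)\varepsilon.\tag{13}$$

**Step 4. The circuit.** Since $\sum_j j^{-1-\delta}<\infty$, Kraft's inequality gives a prefix code for the positive integers in which $j$ has length at most $(1+\delta)\log j+C_\delta$.

For each cube $Q$ of side $\ell$ write one bit telling whether $Q\in\mathcal Q$. If it is, append the type of $u_Q$ and the code of $k_Q$. By Lemma 6, the total length of these records is at most
$$(1+\delta)H_\varepsilon(F)+C'n\log B+o(n),$$
where $C'$ depends on $\delta$, $A$ and the number of types, but not on $B$. We require $C'B^{-1}\log B\le\delta$. By Corollary 1, the total length is then at most $H_\varepsilon(F)+C\delta N$, with $C$ independent of $\delta$.

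Group the cubes into larger dyadic cubes of equal rank, each containing between $\log^3N$ and $2^d\log^3N$ of them. Concatenate the records within each group. Records have bounded length, so Lemma 1 applies.

From the word of the group containing $x$ we find the record of the cube containing $x$ and decide whether $x\in G$. If so, we compute a value $\tilde\psi(x)$ within $\delta\varepsilon$ of $\psi(x)$. The auxiliary data are the enumerations of $\mathcal Z$, a finite part of the prefix code, and $O(\log N)$ digits of $\ell^s$. By Theorem C this takes $(\log N)^{O(1)}$ gates.

The circuit outputs $\varphi_2+\tilde\psi$ on $G$ and $\varphi_1$ on $E$. By (11) and (13) its error is at most $(1+10\delta)\varepsilon$. Its size is at most
$$\frac{H_\varepsilon(F)+(C+2)\delta N+o(N)}{\log N}.$$
This proves the theorem. ∎

## 4. Complexity of Hölder and Sobolev classes

Let $F$ be one of the classes in Theorems 1 and 2. Take $X=W^s_p$, and let $\mathcal P$ consist of the polynomials of degree less than $s$. Put $\bar p=\min\{p,q\}$ if this number is finite. If $p=q=\infty$, take any finite $\bar p>\max\{1,d/s\}$.

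The seminorm of $f$ in $W^s_p(Q)$ equals $\ell^{d/p-s}[f_Q]$. Over disjoint cubes these numbers have $l_p$-norm at most $[f]$. By Hölder's inequality the same is true with $\bar p$ in place of $p$. Together with Theorem D, this gives Assumption 1 and the inclusion $F\subset\mathcal B$ for some $c_2$.

**Lemma 7.** *The class $F$ satisfies Assumption 2.*

**Proof.** Fix a smooth function $\chi$ supported in $[\theta/2,1-\theta/2]^d$, with $0\le\chi\le1$ and $\chi=1$ on $\Omega_\theta$. If $\alpha>0$, we regard $\chi$ as a function of the first variable on $\Xi=\Omega^2$. In this proof the constants $C$ may depend on $\chi$.

We first check that
$$\|D(\chi w)-\chi Dw\|_{L_p(\Xi)}\le C\|w\|_{\rm low}.\tag{14}$$
For $\alpha=0$ this is the Leibniz rule. For $\alpha>0$ write $\nabla^r(\chi w)=\chi\nabla^rw+w_1$. Then $\|w_1\|_{W^1_p}\le C\|w\|_{\rm low}$, and $W^1_p\subset W^\alpha_p$. The remaining term is
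$$|x-y|^{-\alpha}(\chi(x)-\chi(y))\nabla^rw(y).$$
Its norm in $L_p(\Xi)$ is at most $C\|\nabla^rw\|_p$, because $\chi$ is Lipschitz and $\alpha<1$.

Let $\zeta>0$. By Theorem D we can divide $U_A$ into finitely many types, each of diameter at most $\zeta$ in the norm $\|\cdot\|_{\rm low}$. If $p<\infty$, we also require the number $\int_\Xi\chi|Du|^p$ to vary by at most $\zeta$ on each type.

Given $f$ and $\pi$, put $w_Q=u_{\pi(Q)}-u_Q$. Define $g$ by $g_Q=\ell^s\chi w_Q$ for $Q\in\mathcal Q$, and $g=0$ on the other cubes. Then $f^\pi=f+g$ satisfies (5).

By (14),
$$[u_Q+\chi w_Q]\le\|(1-\chi)Du_Q+\chi Du_{\pi(Q)}\|_{L_p(\Xi)}+C\zeta.\tag{15}$$
If $p=\infty$, the first term on the right is at most 1, since all details of $f$ have seminorm at most 1. If $p<\infty$, then by convexity its $p$-th power is at most
$$\int_\Xi(1-\chi)|Du_Q|^p+\int_\Xi\chi|Du_{\pi(Q)}|^p\le[u_Q]^p+\zeta.$$

For $\alpha>0$, let $\Xi'$ consist of the pairs $(x,y)$ lying in the same cube of side $\ell$. For $\alpha=0$, let $\Xi'=\Xi$. Then
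$$\|Df\|_{L_p(\Xi')}=\ell^{d/p}\bigl\|([u_Q])_Q\bigr\|_{l_p},\tag{16}$$
where $Q$ runs over all cubes of side $\ell$. The same formula holds for $f^\pi$, with $u_Q+\chi w_Q$ in place of $u_Q$ for $Q\in\mathcal Q$.

If $(x,y)\notin\Xi'$ and $Dg(x,y)\ne0$, then $|x-y|\ge\ell/C$. Hence, for $\alpha>0$,
$$\|Dg\|_{L_p(\Xi\setminus\Xi')}\le C\ell^{-\alpha}\|\nabla^rg\|_p\le C\zeta.\tag{17}$$

From (15)–(17) we get
$$[f^\pi]\le[f]+\zeta^{1/p}+C\zeta\quad(p<\infty),\qquad[f^\pi]\le1+C\zeta\quad(p=\infty).$$
Finally, $\|g\|_q\le2c_1A\ell^s$ and $\|g\|_{\rm low}\le C\zeta$. So $f^\pi\in(1+\delta)F$ when $\zeta$ and $\ell$ are small enough. ∎

Theorem 3 loses a factor $1+\delta$ in accuracy. The next lemma shows that this costs little entropy.

**Lemma 8.** *For every $\kappa>0$ there is $\delta_0>0$ such that, for small $\varepsilon$,*
$$H_{(1-\delta_0)\varepsilon}(F)\le H_\varepsilon(F)+\kappa N.$$

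**Proof. Case $q<\infty$.** Divide $\Omega$ into $L$ equal dyadic cubes $Q_i$. Fix $i$ and $a\in(0,1]$, and consider the restrictions to $Q_i$ of the functions $f\in F$ with $[f]_{Q_i}\le a$.

These restrictions have an $(\varepsilon a/16)$-net in $L_q(Q_i)$ whose cardinality has logarithm at most
$$CL^{-\sigma d/s}N+O(\log N),\tag{18}$$
with $C$ independent of $L$. To see this, cover $U_1\subset\mathcal B$ by balls of radius $\varepsilon L^\sigma/32$ using Corollary 1, and rescale. The polynomial parts $\Pi f_{Q_i}$ form a bounded finite-dimensional set and contribute $O(\log N)$.

Now let $f\in F$, and let $y$ be a centre of a minimal $\varepsilon$-covering with $\|f-y\|_q\le\varepsilon$. Let $a_i$ be the least power of two that is at least $\max\{[f]_{Q_i},L^{-1/q}\}$. Since $\bar p\le q$, we have $\sum_ia_i^q\le2^{q+1}\le4^q$.

If $\|f-y\|_q\le\varepsilon/2$, we keep $y$. Otherwise $\|f-y\|_{L_q(Q_i)}>\varepsilon a_i/8$ for some $i$. On this cube replace $y$ by an element of the above net that is within $\varepsilon a_i/16$ of $f$. The $q$-th power of the error decreases by at least
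$$(\varepsilon a_i/16)^q\ge16^{-q}L^{-1}\varepsilon^q.$$
The number of pairs $(i,a_i)$ does not depend on $\varepsilon$. By (18), the assertion follows once $L$ is large enough.

**Case $q=\infty$.** Here $s>d/p$ and $F=\{[f]\le1,\ \|f\|_*\le1\}$, where $\|f\|_*=M^{-1}\|f\|_{\rm low}$ in Theorem 1 and $\|f\|_*=M^{-1}\|f\|_\infty$ in Theorem 2. For $0<\lambda<1$ we have
$$\|f(\lambda\,\cdot)\|_*\le\|f\|_*,\qquad[f(\lambda\,\cdot)]\le\lambda^{s-d/p}[f].$$

Take $\beta$ from Lemma 5 with $\delta=\min\{\kappa/4,1/2\}$. Choose $\lambda=1-2^{-j}$ so that $E=\Omega\setminus\lambda\Omega$ has measure at most $\beta$. By Lemma 5 and Theorem A, for small $\varepsilon$ the restrictions of $F$ to $E$ have an $(\varepsilon/2)$-net with at most $2^{\kappa N/2}$ elements.

Choose $b\in(0,1)$ with $(1+3b)\lambda^{s-d/p}\le1$. By Theorem D, $F$ contains a finite $\frac12$-net for the norm $\|\cdot\|_*$. Given $f\in F$, take $g$ from this net with $\|f-g\|_*\le\frac12$, and put
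$$\tilde f(x)=(1+b)f(\lambda x)-2b\,g(\lambda x).$$
Then $[\tilde f]\le1$ and $\|\tilde f\|_*\le(1-b)\|f\|_*+2b\|f-g\|_*\le1$, so $\tilde f\in F$.

If $\|\tilde f-y\|_\infty\le\varepsilon$, then on $\lambda\Omega$ the function $f$ is within $\varepsilon/(1+b)$ of
$$\frac{y(\cdot/\lambda)+2bg}{1+b}.$$
Combining the nets on $\lambda\Omega$ and on $E$, we obtain
$$H_{\varepsilon/(1+b)}(F)\le H_\varepsilon(F)+\kappa N/2+O(1).\qquad∎$$

**Proof of Theorems 1 and 2.** We first recall why $H_\varepsilon(F)\asymp N$ (cf. [2, 9]). The upper bound is Corollary 1.

For the lower bound, fix $\chi$ as in Lemma 7 and consider the functions $g$ with $g_Q=\pm\ell^s\chi$ on all cubes of side $\ell$. By (16) and the first inequality in (17), they are bounded in $W^s_p$ uniformly in $\ell$. They are also bounded in $L_q$, so a fixed multiple of each lies in $F$. By the Varshamov–Gilbert bound [7], at least $2^{c\ell^{-d}}$ of these multiples have mutual $L_1$-distances at least $c\ell^s$, for some $c>0$. Taking $\ell^s$ to be a large multiple of $\varepsilon$ gives $H_\varepsilon(F)\ge c'N$. In particular, $\log H_\varepsilon(F)\sim\log N$.

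*The upper estimate.* Let $0<\kappa<1$, and take $\delta_0$ from Lemma 8. Choose $\delta\in(0,\kappa]$ with $(1+\delta)^{-1}\ge1-\delta_0$. By Lemma 7, we may apply Theorem 3 with $\varepsilon/(1+\delta)$ in place of $\varepsilon$. For small $\varepsilon$ this gives
$$K_\varepsilon(F)\le\frac{H_{(1-\delta_0)\varepsilon}(F)+2^{d/s}\kappa N}{\log N}\le\frac{H_\varepsilon(F)+(1+2^{d/s})\kappa N}{\log N}.$$
Since $H_\varepsilon(F)\ge c'N$ and $\kappa$ is arbitrary, the upper estimate in (2) follows.

*The lower estimate* is (1). ∎

**Remark.** Lemma 7, and hence Theorem 3, also holds for the class in assertion 2 of Theorem 2 when $q=\infty$. We have not proved Lemma 8 in that case, which is the only reason for the restriction $q<\infty$ there.
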